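\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\LM}{\mathbb{LM}}
\newcommand{\tu}{\mathbf{1}}
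\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\bg}{\bar{\gamma}}

\begin{document}

\title{Cellular motivic spectra as graded modules:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heine proved that cellular modules over a motivic $\bE_\infty$-ring spectrum are
modules over an algebra in graded spectra, as an instance of a theorem about stable
$\bE_k$-monoidal $\infty$-categories. We give a direct proof of that theorem,
including its monoidal and linear structure. We write down the comparison as a lax
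monoidal functor and check that it commutes with twists. The rest is read off on
generators. The proof of the equivalence uses no adjoint of the comparison functor
and no monadicity theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Many computations in stable motivic homotopy theory take place among the cellular
motivic spectra, those built from the spheres $S^{p,q}$. Such objects can be described
in terms of ordinary spectra. Spitzweck \cite[Theorem 4.3]{Spitzweck} identifies
cellular modules over a strongly periodizable motivic ring spectrum with modules over
a graded ring spectrum. Gheorghe, Isaksen, Krause and Ricka \cite[Theorem 6.12]{GIKR}
identify $2$-complete cellular motivic spectra over $\bC$ with modules over a filtered
ring spectrum. Heine \cite[1.1--1.4]{Heine} allows any base and any ring:

\begin{theorem}[Theorem \ref{mot}, Proposition \ref{complex}]\label{A}
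Let $A$ be a motivic $\bE_\infty$-ring spectrum over a base scheme $S$ and let
$n\in\ZZ$. The mapping spectra from $S^{n\ell,\ell}$ to $A$, for $\ell\in\ZZ$, form a
graded $\bE_1$-ring $\Theta$, and
\[ \Mod_A(\SH(S))^{\cell}\simeq \RMod_\Theta(\Sp^\ZZ). \]
The equivalence is symmetric monoidal when $A$ has a multiplicative
$(n,1)$-periodization, which is always the case over $\bC$ for $n=0$. For arbitrary
$A$ it lifts to a symmetric monoidal equivalence in which $\ZZ$ is replaced by the
classifying space of the category $\mJ$ of Sagave and Schlichtkrull.
\end{theorem}

He derives these statements from the following main theorem \cite[Theorem 3.6]{Heine}.
Here $[-,-]$ denotes morphism objects in $\mC$, and $b^*$ is the right dual of $b$.

\begin{theorem}[Theorem \ref{main}, Proposition \ref{adjoint}]\label{B}
Let $1\le k\le\infty$. Let $\mC$ be a stable presentably $\bE_{k+1}$-monoidal
$\infty$-category whose unit is a compact generator. Let $\mD$ be a stable
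$\mC$-linear $\bE_k$-monoidal $\infty$-category, compatible with colimits and with
compact unit. Let $X:\mB^\op\to\mD$ be $\bE_k$-monoidal, where $\mB$ is small and
right rigid. Then
\[ \gamma:\Cell_X(\mD)\to\Fun(\mB,\mC),\qquad Z\mapsto [X(-),Z], \]
is right adjoint to the $\mC$-linear $\bE_k$-monoidal extension $\phi$ of $X$. It
induces a $\mC$-linear $\bE_{k-1}$-monoidal equivalence
\[ \bg:\Cell_X(\mD)\to\RMod_{\Theta}(\Fun(\mB,\mC)),\qquad \Theta=[X(-),\tu_\mD], \]
which turns the twist $X(b)\ot(-)$ into precomposition with $b^*\ot(-)$.
\end{theorem}

The purpose of this article is to simplify the proof. The shortest earlier argument
we know is the monadic one. For $k=\infty$ it combines Mathew, Naumann and Noel
\cite[Proposition 5.29]{MNN} with the projection formula of Balmer, Dell'Ambrogio and
Sanders \cite[Proposition 2.15]{BDS}. See \cite[Appendix A]{BHS} for this combination,
\cite[Proposition 3.16]{Pstragowski} and \cite[Corollary 6.1]{Lawson} for filtered and
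graded versions, and \cite[Proposition 4.8.5.8]{HA} for a recognition theorem that needs
no symmetry. Carried out for Theorem \ref{B}, it has five steps.
\begin{enumerate}
\item[(a)] Construct $\phi$ from a universal property of $\Fun(\mB,\mC)$ as a linear
monoidal cocompletion.
\item[(b)] Identify the right adjoint of $\phi$ with $\gamma$ as a lax monoidal functor,
in order to know the algebra $\Theta$.
\item[(c)] Show that $\gamma$ is conservative, preserves colimits and satisfies the
projection formula.
\item[(d)] Apply the Barr--Beck--Lurie theorem and compare two monads.
\item[(e)] Make the inverse $M\mapsto\phi(M)\ot_{\phi(\Theta)}\tu_\mD$ linear and monoidal.
\end{enumerate}
Heine's proof follows a similar plan, with an analysis of the unit of the adjunction on
modules in place of (d); see
\cite[Propositions 2.16, 2.18, 3.4, Lemmas 3.3, A.3]{Heine}.

We prove the equivalence without (a), (b), (d) and (e), by two changes. First, Day
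convolution is defined by the lax monoidal functors \emph{into} it. So the formula for
$\gamma$ already provides $\bg$ with all of its coherence, and $\gamma(\tu_\mD)$ is
$\Theta$ by definition. It only remains to see that certain maps are invertible.
Second, we begin with the assertion about twists, which in \cite{Heine} comes last.
It is a restatement of duality. At the unit it says:
\begin{center}
\emph{the $\Theta$-module $\bg(X(b))$ is free on the identity of $X(b)$.}
\end{center}
On generators, full faithfulness then becomes the equation $g\circ\id=g$, and
monoidality becomes $\id\ot\id=\id$. From (c) we keep the preservation of colimits and
the one case of the projection formula that Theorem \ref{B} itself asserts. The functor
$\phi$ is obtained afterwards, and only because the statement mentions it.

The individual ingredients are known. Testing an equivalence on compact generators is
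the method of Morita theory, as in Schwede and Shipley \cite{SS}. Spitzweck
\cite{Spitzweck} already tests the monoidality of a lax monoidal comparison functor on
generators; his functor goes in the other direction and is built from a left adjoint
and a base change. Lawson \cite[Remark 6.2]{Lawson} notes that the filtered mapping
spectrum functor is lax symmetric monoidal. The first part of our Lemma \ref{twist} is
\cite[Lemma 2.13]{Heine}, and the second is an instance of the principle that lax linear
functors over rigid categories are linear \cite{DSS}. We prove both parts. Our
contribution is the shorter route. No result of \cite{Heine} and no recognition theorem
for module categories is used.

\subsection{Overview}

Section \ref{prelim} fixes the hypotheses and recalls the standard constructions that
occur in Theorem \ref{B}. Section \ref{model} contains the proof of the equivalence,
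which consists of Construction \ref{gamma}, Lemma \ref{twist} and Theorem \ref{main}.
Section \ref{motivic} deduces Theorem \ref{A}. There the periodization over $\bC$ comes
from a fiber of Picard spaces, in place of the operadic lifting result
\cite[Lemma A.1]{Heine}. As in \cite{Heine}, that step rests on a theorem of Levine.

\subsection{Notation and Terminology}

\begin{itemize}
\item $\mS$ and $\Sp$ are the $\infty$-categories of spaces and spectra. Mapping spaces
are written $\mV(-,-)$ or $\Map(-,-)$ and are assumed small. Tensor units are written
$\tu$, and $\infty\pm1=\infty$.

\item A monoidal structure or action is \emph{compatible with colimits} if small colimits
exist and the operations preserve them in each variable.

\item Let $\LM$ be the $\infty$-operad for an algebra and a left module, and let $\mC$ be
$\bE_{k+1}$-monoidal. As in \cite{Heine}, a \emph{$\mC$-linear $\bE_k$-monoidal}
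$\infty$-category $\mD$ is an $\LM\ot\bE_k$-monoidal $\infty$-category $(\mC,\mD)$,
that is, a left $\mC$-module in $\bE_k$-monoidal $\infty$-categories. We use the
equivalence $\bE_{k-1}\ot\bE_1\simeq\bE_k$ of \cite[Theorem 5.1.2.2]{HA}.

\item A lax $\LM\ot\bE_k$-monoidal functor that is the identity on $\mC$ is
$\mC$-linear and $\bE_k$-monoidal precisely if its structure maps for the unit, the
action and (when $k\geq1$) the binary tensor product are equivalences. Indeed, all
operations are composites of these and of operations of $\mC$.
\end{itemize}

\section{Cellular and graded objects}\label{prelim}

\subsection{Generators and duals}

\begin{recollection}\label{gen}
Let $\mV$ be a stable $\infty$-category with small colimits. The subcategory
\emph{generated} by a set of objects is its closure under small colimits and all shifts
$\Sigma^n$, $n\in\ZZ$. A set of compact objects generates $\mV$ if and only if maps out of
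the shifts of its members detect equivalences \cite[Lemma 2.2.1]{SS}.
\end{recollection}

\begin{notation}\label{setup}
Until the end of Section \ref{model} we fix $1\le k\le\infty$ and the following data.
\begin{enumerate}
\item A stable presentably $\bE_{k+1}$-monoidal $\infty$-category $\mC$ whose unit is
compact and generates $\mC$.
\item A stable $\mC$-linear $\bE_k$-monoidal $\infty$-category $\mD$, compatible with
colimits, whose unit is compact.
\item A small $\bE_k$-monoidal $\infty$-category $\mB$ that is \emph{right rigid}: for each
$b\in\mB$ there are an object $b^*$ and maps $\tu\to b^*\ot b$ and
$\varepsilon:b\ot b^*\to\tu$ satisfying the triangle identities.
\item An $\bE_k$-monoidal functor $X:\mB^\op\to\mD$, written $b\mapsto X_b$.
\end{enumerate}
\end{notation}

The map $\varepsilon$ gives the counit of an adjunction $b\ot(-)\dashv b^*\ot(-)$ on
$\mB$. Since $X$ is monoidal and contravariant, $X_\varepsilon:\tu\to X_b\ot X_{b^*}$
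gives the units of adjunctions
\begin{equation}\label{dual}
X_{b^*}\ot(-)\ \dashv\ X_b\ot(-),\qquad\quad (-)\ot X_b\ \dashv\ (-)\ot X_{b^*}.
\end{equation}

\begin{definition}
$\Cell_X(\mD)\subset\mD$ is the full subcategory generated by the objects $X_b$.
\end{definition}

The $X_b$ include the unit and are closed under tensor products, and $\tu_\mC$ generates
$\mC$. Hence $\Cell_X(\mD)$ is closed under tensor products and the $\mC$-action, and it
again satisfies the hypotheses on $\mD$.

\subsection{Day convolution and modules}

\begin{recollection}\label{day}
Let $\mO$ be an $\infty$-operad and let $\mA,\mV,\mW$ be $\mO$-monoidal
$\infty$-categories. Products, opposites and functor categories are formed color by color.
\begin{enumerate}
\item Let $\mA$ be small and $\mV$ compatible with colimits. Day convolution is an
$\mO$-monoidal structure on $\Fun(\mA,\mV)$, compatible with colimits, such that lax
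$\mO$-monoidal functors $\mW\to\Fun(\mA,\mV)$ are the same as lax $\mO$-monoidal functors
$\mA\times\mW\to\mV$. A map $F\ot F'\to H$ is a natural transformation
$F(a)\ot F'(a')\to H(a\ot a')$. See \cite[\S2.2.6]{HA}.

\item The mapping space functor $\mV^\op\times\mV\to\mS$ is lax $\mO$-monoidal, and
$\mO$-monoidal functors act on mapping spaces by $\mO$-monoidal transformations. (The
twisted arrow construction preserves products.) Its transpose, the Yoneda embedding, is
$\mO$-monoidal \cite[\S2]{Torii}; for large $\mV$ one enlarges the universe. Hence a lax
$\mO$-monoidal functor $\mV^\op\times\mW\to\mS$ that is representable in the first variable
is represented by a unique lax $\mO$-monoidal functor $\mW\to\mV$.
\end{enumerate}
Both constructions commute with restriction along maps of $\infty$-operads.
\end{recollection}

\begin{recollection}\label{mod}
Let $\mV$ be an $\mO\ot\bE_1$-monoidal $\infty$-category compatible with colimits, and let
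$R$ be an $\mO\ot\bE_1$-algebra in $\mV$. Write $\RMod(\mV)$ for the $\infty$-category of
pairs of an $\bE_1$-algebra and a right module. The projection $\RMod(\mV)\to\Alg(\mV)$ is
$\mO$-monoidal \cite[\S3.2.4]{HA}, and $R$ is an $\mO$-algebra in its target. The usual
$\mO$-monoidal structure on $R$-modules \cite[\S\S4.8.3, 4.8.5]{HA}, written as a
fibration, is the pullback
\[ \RMod_R(\mV)^\ot=\mO^\ot\times_{\Alg(\mV)^\ot}\RMod(\mV)^\ot \]
(see \cite[Proposition 1.4]{Ramzi} for such pullbacks). It is compatible with colimits,
and for $R=\tu$ it is $\mV$. We use the following properties.
\begin{enumerate}
\item The forgetful functor to $\mV$ is conservative and creates limits and colimits. The
free module on $U\in\mV$ is $U\ot R$. See \cite[\S\S4.2.3, 4.2.4]{HA}.

\item A map $M\ot_RN\to L$ is a map $M\ot N\to L$ that is linear over $R\ot R\to R$. So the
tensor product of the free modules on $U$ and $U'$ is free on $U\ot U'$.

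\item A lax $\mO\ot\bE_1$-monoidal functor $G:\mV\to\mW$ induces a map of the pullbacks
above, that is, a lax $\mO$-monoidal functor $\RMod_R(\mV)\to\RMod_{G(R)}(\mW)$. Its
structure maps are induced by those of $G$.

\item $\mV$ acts on $\RMod_R(\mV)$ from the left \cite[\S4.3.2]{HA}. For $G$ as in (3), the
structure map $G(U)\ot G(M)\to G(U\ot M)$ is a natural map of right $G(R)$-modules.
\end{enumerate}
\end{recollection}

\begin{notation}\label{elements}
For $b\in\mB$ put $K_b=\mB(b,-)\ot\tu_\mC$. The functor $K:\mB^\op\to\Fun(\mB,\mC)$ is
$\bE_k$-monoidal, being the Yoneda embedding followed by $(-)\ot\tu_\mC:\mS\to\mC$.
For $F\in\Fun(\mB,\mC)$ we call
\[ |F|_b:=\mC(\tu_\mC,F(b))\simeq\Map(K_b,F) \]
the space of \emph{elements of degree $b$}. Let $R$ be an $\bE_1$-algebra in
$\Fun(\mB,\mC)$. A right $R$-module $M$ is \emph{free on} $x\in|M|_b$ if the induced map
$K_b\ot R\to M$ is an equivalence. In that case evaluation at $x$ is an equivalence
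$\Map_R(M,N)\to|N|_b$ for every module $N$.
\end{notation}

\begin{lemma}\label{detect}
The functors $|\Sigma^n(-)|_b$, for $n\in\ZZ$ and $b\in\mB$, preserve filtered colimits and
jointly detect equivalences. The objects $K_b$ generate $\Fun(\mB,\mC)$, and the modules
$K_b\ot R$ generate $\RMod_R(\Fun(\mB,\mC))$.
\end{lemma}

\begin{proof}
The first statement holds because $\tu_\mC$ is a compact generator. The second follows by
Recollection \ref{gen}, since $K_b$ and $K_b\ot R$ corepresent $|-|_b$.
\end{proof}

\section{Cellular objects as modules}\label{model}

For $Y,Z\in\mD$ the functor $c\mapsto\mD(c\ot Y,Z)$ sends colimits to limits. As $\mC$ is
presentable, it is represented by an object $[Y,Z]\in\mC$, which is exact in $Z$.

\begin{construction}\label{gamma}
Let $\mO=\LM\ot\bE_k$. Among $\bE_k$-monoidal $\infty$-categories, $\mC\times\mB^\op$ is
the free left $\mC$-module on $\mB^\op$. So $X$ determines an $\mO$-monoidal functor
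\[ (\mC,\mC)\times(*,\mB^\op)\to(\mC,\mD),\qquad (c,b)\mapsto c\ot X_b. \]
Composing with mapping spaces makes $(c,b,Z)\mapsto\mD(c\ot X_b,Z)$ lax $\mO$-monoidal.
We represent it in $c$ and transpose in $b$ (Recollection \ref{day}). The result is a lax
$\mO$-monoidal functor $(\mC,\mD)\to(\mC,\Fun(\mB,\mC))$ consisting of the identity of
$\mC$ and
\[ \gamma:\mD\to\Fun(\mB,\mC),\qquad \gamma(Z)(b)=[X_b,Z]. \]
The $\bE_k$-algebra $\Theta:=\gamma(\tu_\mD)$ is by construction the lax $\bE_k$-monoidal
functor $[-,\tu_\mD]\circ X^\op$, which is called $X'$ in \cite{Heine}. Recollection
\ref{mod}(3), applied to the algebra $(\tu_\mC,\tu_\mD)$, lifts $\gamma$ to a lax
$\LM\ot\bE_{k-1}$-monoidal functor
\[ \bg:\mD\simeq\RMod_{\tu}(\mD)\to\RMod_\Theta(\Fun(\mB,\mC)). \]
\end{construction}

Setting $c=\tu_\mC$ gives an equivalence of lax $\bE_k$-monoidal functors of $(b,Z)$:
\begin{equation}\label{el}
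|\gamma(Z)|_b\simeq\mD(X_b,Z).
\end{equation}
So elements of $\gamma(Z)$ are morphisms of $\mD$, and the structure map
$\gamma(Y)\ot\gamma(Z)\to\gamma(Y\ot Z)$ multiplies elements by tensoring morphisms. Let
$\iota_b:K_b\to\gamma(X_b)$ be the element $\id_{X_b}$.

\begin{lemma}\label{twist}
Let $b\in\mB$.
\begin{enumerate}
\item There is an equivalence $K_b\ot F\simeq F(b^*\ot-)$, natural in $F\in\Fun(\mB,\mC)$.
\item For every $Z\in\mD$ the following natural map of right $\Theta$-modules is an
equivalence:
\[ \sigma_Z:K_b\ot\gamma(Z)\xrightarrow{\ \iota_b\ot\id\ }\gamma(X_b)\ot\gamma(Z)
\longrightarrow\gamma(X_b\ot Z). \]
In particular, $\bg(X_b)$ is free on $\iota_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map $K_b\ot F\to H$ is a natural transformation $\mB(b,a')\ot F(a)\to H(a'\ot a)$. By the
Yoneda lemma this is a map $f:F\to H(b\ot-)$. By the adjunction $b\ot(-)\dashv b^*\ot(-)$
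this in turn is a map $F(b^*\ot-)\to H$, namely
\[ F(b^*\ot a)\xrightarrow{\ f\ }H(b\ot b^*\ot a)\xrightarrow{\ H(\varepsilon\ot a)\ }H(a). \]
This proves (1).

For $\sigma_Z$ the map $f$ is multiplication by $\iota_b$. So on elements of degree $a$
the map $\sigma_Z$ is
\[ \mD(X_{b^*}\ot X_a,Z)\to\mD(X_a,X_b\ot Z),\qquad
g\mapsto(X_b\ot g)\circ(X_\varepsilon\ot X_a). \]
This is the equivalence given by the first adjunction in \eqref{dual}. The same applies to
$\Sigma^n\sigma_Z\simeq\sigma_{\Sigma^nZ}$, so $\sigma_Z$ is an equivalence by Lemma
\ref{detect}. It is $\Theta$-linear by Recollection \ref{mod}(4). Finally, by unitality
$\sigma_\tu:K_b\ot\Theta\to\bg(X_b)$ is the module map induced by $\iota_b$.
\end{proof}

As in \cite{Heine}, we use (1) to let the precomposition functor
$(b^*\ot-)^*\simeq K_b\ot(-)$ act on right $\Theta$-modules.

\begin{theorem}\label{main}
In the situation of Notation \ref{setup}, the functor $\bg$ restricts to a $\mC$-linear
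$\bE_{k-1}$-monoidal equivalence
\[ \Cell_X(\mD)\simeq\RMod_\Theta(\Fun(\mB,\mC)). \]
For each $b\in\mB$ it fits into a canonical commutative square
\[ \xymatrix@C=5em{
\Cell_X(\mD)\ar[r]^{X_b\ot(-)}\ar[d]_{\bg} & \Cell_X(\mD)\ar[d]^{\bg}\\
\RMod_\Theta(\Fun(\mB,\mC))\ar[r]^{(b^*\ot-)^*} & \RMod_\Theta(\Fun(\mB,\mC)).
} \]
\end{theorem}

\begin{proof}
The square is Lemma \ref{twist}. We may assume that $\mD=\Cell_X(\mD)$.

\emph{Colimits.} By \eqref{el} and the second adjunction in \eqref{dual},
\[ |\Sigma^n\gamma(Z)|_b\simeq\mD(X_b,\Sigma^nZ)\simeq\mD(\tu,\Sigma^nZ\ot X_{b^*}). \]
This preserves filtered colimits in $Z$ because $\tu_\mD$ is compact. By Lemma \ref{detect}
so does $\gamma$. Being exact, $\gamma$ preserves all small colimits, and hence so does
$\bg$.

\emph{Equivalence.} The objects $Y$ for which $\mD(Y,Z)\to\Map_\Theta(\bg Y,\bg Z)$ is an
equivalence for all $Z$ are closed under colimits and shifts. They include $X_b$. Indeed,
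the composite
\[ \mD(X_b,Z)\longrightarrow\Map_\Theta(\bg X_b,\bg Z)
\xrightarrow{\ \text{evaluate at }\iota_b\ }|\gamma(Z)|_b\simeq\mD(X_b,Z) \]
is $g\mapsto g\circ\id$, and the second arrow is an equivalence because $\bg X_b$ is free
on $\iota_b$. So $\bg$ is fully faithful. Its essential image is therefore closed under
colimits and shifts. It contains the generators $K_b\ot\Theta\simeq\bg X_b$, so $\bg$ is an
equivalence.

\emph{Monoidality and linearity.} We must show that the structure maps
\[ \Theta\to\bg(\tu),\qquad c\ot\bg(Z)\to\bg(c\ot Z),\qquad
\bg(Y)\ot_\Theta\bg(Z)\to\bg(Y\ot Z) \]
are equivalences, where the third occurs only for $k\ge2$. The first is the identity. In
the other two, both sides preserve colimits in each variable, so we may test on
generators. The second is the identity for $c=\tu_\mC$. In the third take $Y=X_a$ and
$Z=X_b$. By Lemma \ref{twist} and Recollection \ref{mod}(2), the source is the free module
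on $K_a\ot K_b\simeq K_{a\ot b}$. Its generator is sent to
$\id_{X_a}\ot\id_{X_b}=\iota_{a\ot b}$, and the target $\bg(X_{a\ot b})$ is free on this
element.
\end{proof}

In \cite{Heine} the functor $\gamma$ is also described as a right adjoint. We recover
this description to complete Theorem \ref{B}. Nothing else in this article depends on it.

\begin{proposition}\label{adjoint}
Up to equivalence there is a unique colimit-preserving $\mC$-linear $\bE_k$-monoidal
functor $\phi:\Fun(\mB,\mC)\to\Cell_X(\mD)$ with $\phi\circ K\simeq X$ as $\bE_k$-monoidal
functors. Its right adjoint, with the induced lax structure, is $\gamma$.
\end{proposition}

\begin{proof}
By Theorem \ref{main}, $\gamma$ has the left adjoint $\phi(F)=\bg^{-1}(F\ot\Theta)$. By
\eqref{el}, $\iota_b$ is adjoint to an equivalence $\phi(K_b)\to X_b$. The lax structure of
$\gamma$ yields maps
\[ \phi(K_\tu)\to\tu,\qquad \phi(c\ot F)\to c\ot\phi(F),\qquad
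\phi(F\ot F')\to\phi(F)\ot\phi(F'). \]
The first is adjoint to $\iota_\tu$. The second is the identity for $c=\tu_\mC$. For
$F=K_a$ and $F'=K_b$ the third is adjoint to $\iota_{a\ot b}$. By generation all three are
equivalences. When these maps are equivalences, the left adjoint of a lax monoidal functor
is monoidal, with monoidal unit and counit \cite[\S7.3.2]{HA}, \cite{HHLN}. We apply this
over $\LM\ot\bE_k$.

The effect of $X$ on mapping spaces is an $\bE_k$-monoidal transformation
$\mB(b,a)\to\mD(X_a,X_b)\simeq|\gamma(X_b)|_a$. Its transpose is $\iota:K\to\gamma\circ X$.
So $\iota$ is $\bE_k$-monoidal, and hence so is the adjoint equivalence $\phi\circ K\to X$.

For uniqueness, let $\gamma_K$ be Construction \ref{gamma} for $K$ in place of $X$. Its
underlying functor is the identity of $\Fun(\mB,\mC)$. If $\phi'$ is any functor as in the
statement, its effect on mapping spaces is an $\LM\ot\bE_k$-monoidal transformation
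$\gamma_K\to\gamma\circ\phi'$, whose component at $K_b$ is $\iota_b$. The adjoint
$\phi\circ\gamma_K\to\phi'$ is thus an equivalence on generators, hence an equivalence. Its
source does not depend on $\phi'$.
\end{proof}

We now specialize to an invertible object $T\in\mD$. The group $\ZZ=\Omega S^1$ is the free
grouplike $\bE_1$-space on a point. So there is a unique monoidal functor
$T^{\ot(-)}:\ZZ=\ZZ^\op\to\mD$ sending $1$ to $T$, and we write $\Cell_T(\mD)$ for its
cellular objects. Let $\mJ$ be the symmetric monoidal category of
\cite[Definition 4.2]{SaS}, whose objects are pairs of natural numbers. Its classifying
space $Q$ is the free grouplike $\bE_\infty$-space on the point $(1,0)$
\cite[Proposition 4.4, Corollary 4.5]{SaS}. The functors $\mJ\to\mC$ that invert all
morphisms form the $\infty$-category $\Fun^\simeq(\mJ,\mC)\simeq\Fun(Q,\mC)$, which carries
the Day convolution of $Q$. Let $i:\ZZ\to Q$ be the monoidal functor with $i(1)=(1,0)$.

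\begin{corollary}\label{invertible}
Let $T\in\mD$ be invertible and let $\Theta=[T^{\ot(-)},\tu_\mD]$.
\begin{enumerate}
\item The functor $Z\mapsto[T^{\ot(-)},Z]$ is a $\mC$-linear equivalence
$\Cell_T(\mD)\simeq\RMod_\Theta(\mC^\ZZ)$. It turns $T^{\ot\ell}\ot(-)$ into
precomposition with $j\mapsto j-\ell$.
\item If $k=\infty$, a symmetric monoidal refinement of $T^{\ot(-)}$ makes $\Theta$ an
$\bE_\infty$-algebra and this equivalence symmetric monoidal.
\item If $k=\infty$, there are an $\bE_\infty$-algebra $\Theta'$ with
$i^*\Theta'\simeq\Theta$ and a $\mC$-linear symmetric monoidal equivalence
$\Cell_T(\mD)\simeq\Mod_{\Theta'}(\Fun^\simeq(\mJ,\mC))$ whose composite with $i^*$ is the
equivalence of (1).
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) are Theorem \ref{main} for $\mB=\ZZ$, with $k=1$ and $k=\infty$
respectively. For (3) take $\mB=Q$ and the symmetric monoidal functor $X:Q^\op\to\mD$
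sending $(1,0)$ to $T$. Then $X\circ i^\op\simeq T^{\ot(-)}$ as monoidal functors. So
$i^*\circ\gamma$ is, as a lax monoidal functor, Construction \ref{gamma} for $T^{\ot(-)}$.
Passing to modules gives the compatibility.
\end{proof}

For $\mC=\Sp$, parts (1) and (2) are \cite[Theorem 1.5]{Heine}.

\section{Cellular motivic spectra as modules}\label{motivic}

\begin{notation}
A \emph{base scheme} $S$ is Noetherian, separated and of finite Krull dimension. Its
motivic spectra form a stable presentably symmetric monoidal $\infty$-category $\SH(S)$
with compact unit, in which the spheres $S^{p,q}=\Sigma^{p-q}\mathbb{G}_m^{\wedge q}$ are
invertible. For an $\bE_\infty$-algebra $A$ in $\SH(S)$, let $\Mod_A(\SH(S))^\cell$ be the
subcategory generated by the modules $A\wedge S^{p,q}$. Let $\Gamma(A)$ be the
$\bE_\infty$-ring of maps from $S^{0,0}$ to $A$.
\end{notation}

\begin{definition}
A \emph{multiplicative $(n,m)$-periodization} of $A$ is a symmetric monoidal functor
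$\ZZ\to\Mod_A(\SH(S))$ sending $1$ to $A\wedge S^{n,m}$.
\end{definition}

By Recollection \ref{day}(1) this is a graded $\bE_\infty$-$A$-algebra with terms
$A\wedge S^{n\ell,m\ell}$ whose unit and multiplication are the canonical equivalences.
That is the form of the definition in \cite{Heine}, adapted from \cite{Spitzweck}.

\begin{theorem}\label{mot}
Let $A$ be an $\bE_\infty$-algebra in $\SH(S)$, let $E\to\Gamma(A)$ be a map of
$\bE_\infty$-rings and let $n\in\ZZ$. Put $\chi(M)_\ell=[A\wedge S^{n\ell,\ell},M]\in\Mod_E$
and $\Theta=\chi(A)$.
\begin{enumerate}
\item The functor $\chi$ is a $\Mod_E$-linear equivalence
\[ \Mod_A(\SH(S))^\cell\simeq\RMod_\Theta(\Mod_E^\ZZ). \]
It turns $S^{n\ell,\ell}\wedge(-)$ into precomposition with $j\mapsto j-\ell$, and
$\pi_{p,q}(M)\cong\pi_{p-nq}(\chi(M)_q)$.
\item A multiplicative $(n,1)$-periodization of $A$ makes $\Theta$ an
$\bE_\infty$-algebra and $\chi$ a $\Mod_E$-linear symmetric monoidal equivalence.
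\item For every $A$, the functor $\chi$ lifts along $i^*$ to a symmetric monoidal
equivalence
\[ \Mod_A(\SH(S))^\cell\simeq\Mod_{\Theta'}(\Fun^\simeq(\mJ,\Mod_E)). \]
\end{enumerate}
\end{theorem}

\begin{proof}
The map $E\to\Gamma(A)$ makes $\mD=\Mod_A(\SH(S))$ linear over $\mC=\Mod_E$. The unit $A$ is
compact, being the free module on a compact object. Apply Corollary \ref{invertible} to
$T=A\wedge S^{n,1}$. The formula for homotopy groups holds because $\chi(M)_q$ is the
spectrum of maps from $S^{nq,q}$ to $M$, and $S^{p,q}=\Sigma^{p-nq}S^{nq,q}$.
\end{proof}

\begin{proposition}\label{complex}
Every $\bE_\infty$-algebra $A$ in $\SH(\bC)$ has a multiplicative $(0,m)$-periodization for
each $m\in\ZZ$. In particular, over $\bC$ the equivalence $\chi$ for $n=0$ is symmetric
monoidal.
\end{proposition}

\begin{proof}
Betti realization $\SH(\bC)\to\Sp$ is symmetric monoidal, sends $S^{p,q}$ to $S^p$, and is
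left inverse to the constant functor $\Sp\to\SH(\bC)$. The constant functor is fully
faithful by Levine's theorem \cite[Theorem 1]{Levine}. Hence realization is an equivalence
on endomorphisms of the unit.

Let $P$ be the fiber of the induced map $\Pic(\SH(\bC))\to\Pic(\Sp)$ between the grouplike
$\bE_\infty$-spaces of invertible objects. We have just seen that this map is an equivalence
on loop spaces. So $P$ is discrete, that is, an abelian group. An equivalence between the
realization of $S^{0,m}$ and $S^0$ lifts $S^{0,m}$ to an element of $P$, and thus gives a
homomorphism $\ZZ\to P$. The composite
\[ \ZZ\to P\to\SH(\bC)\xrightarrow{\ A\wedge(-)\ }\Mod_A(\SH(\bC)) \]
is the required periodization. The last claim follows from Theorem \ref{mot}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} P. Balmer, I. Dell'Ambrogio and B. Sanders,
\emph{Grothendieck--Neeman duality and the Wirthm\"uller isomorphism},
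Compos. Math. 152 (2016).

\bibitem{BHS} R. Burklund, J. Hahn and A. Senger,
\emph{Galois reconstruction of Artin--Tate $\mathbb{R}$-motivic spectra},
arXiv:2010.10325.

\bibitem{DSS} C. L. Douglas, C. Schommer-Pries and N. Snyder,
\emph{The balanced tensor product of module categories},
Kyoto J. Math. 59 (2019).

\bibitem{GIKR} B. Gheorghe, D. C. Isaksen, A. Krause and N. Ricka,
\emph{$\bC$-motivic modular forms},
J. Eur. Math. Soc. 24 (2022), arXiv:1810.11050.

\bibitem{HHLN} R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten,
\emph{Lax monoidal adjunctions, two-variable fibrations and the calculus of mates},
Proc. Lond. Math. Soc. 127 (2023).

\bibitem{Heine} H. Heine,
\emph{A topological model for cellular motivic spectra},
arXiv:1712.00521. Numbers refer to the version with this title.

\bibitem{Lawson} T. Lawson,
\emph{Synthetic spectra are (usually) cellular}, arXiv:2402.03257.

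\bibitem{Levine} M. Levine,
\emph{A comparison of motivic and classical stable homotopy theories},
J. Topol. 7 (2014).

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, version of September 2017.

\bibitem{MNN} A. Mathew, N. Naumann and J. Noel,
\emph{Nilpotence and descent in equivariant stable homotopy theory},
Adv. Math. 305 (2017).

\bibitem{Pstragowski} P. Pstr\c{a}gowski,
\emph{Perfect even modules and the even filtration}, arXiv:2304.04685.

\bibitem{Ramzi} M. Ramzi,
\emph{A monoidal Grothendieck construction for $\infty$-categories}, arXiv:2209.12569.

\bibitem{SaS} S. Sagave and C. Schlichtkrull,
\emph{Diagram spaces and symmetric spectra}, Adv. Math. 231 (2012).

\bibitem{SS} S. Schwede and B. Shipley,
\emph{Stable model categories are categories of modules},
Topology 42 (2003), 103--153.

\bibitem{Spitzweck} M. Spitzweck,
\emph{Periodizable motivic ring spectra}, arXiv:0907.1510.

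\bibitem{Torii} T. Torii,
\emph{A perfect pairing for monoidal adjunctions}, arXiv:2202.02493.

\end{thebibliography}

\end{document}
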